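\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\edge}{\mathfrak e}
\newcommand{\Ex}{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Suprema of Gaussian matrix fields]{Suprema of Gaussian matrix fields and the random Dvoretzky theorem for the operator norm}
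\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dependence on $\eps$ in the random Dvoretzky theorem for $n\times n$ real matrices with the operator norm. The largest dimension in which a random subspace is $(1+\eps)$-spherical has order $1+n\eps^{3/2}/\log(1/\eps)$. When $\eps\to0$ and this quantity diverges, the threshold is sharp, with constant $32\sqrt2/3$.

More generally, let $G_1,\dots,G_k$ be independent $m\times n$ Gaussian matrices and let $T$ be any set of unit vectors. We find, up to universal constants, the expected amount by which $\sup_{t\in T}\|\sum_i t_iG_i\|$ exceeds $\sqrt m+\sqrt n$. Like the method of Dimitrov, Sarieddine, Yang and Zhou for determinantal line ensembles, the proofs use determinantal structure at only two times at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

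\subsection{Preface}\label{Section1.1}

{\em Dvoretzky's theorem}, in the form given by Milman \cite{Mil71}, says that a norm on a high-dimensional Euclidean space is nearly constant on the unit sphere of a random subspace of suitable dimension. Let $g$ be a standard Gaussian vector and $b$ the Lipschitz constant of the norm. Then the norm varies by a factor of at most $1+\eps$ on a typical subspace of dimension
\begin{equation}\label{Eq.Gordon}
c\,\eps^2\,(\E\|g\|/b)^2.
\end{equation}
Milman's net argument lost a factor $\log(1/\eps)$ in this bound, which was removed by Gordon \cite{Gor85} and Schechtman \cite{Sch89}.

For a particular space, (\ref{Eq.Gordon}) can be far from the truth, and a good deal of work has gone into finding the correct dependence on $\eps$. For $\ell_\infty^n$ the order is $\eps\log n/\log(1/\eps)$, by results of Schechtman \cite{Sch07} and Tikhomirov \cite{Tik14}. The spaces $\ell_p^n$ are treated in \cite{PVZ17}, and general norms in a suitable position in \cite{PV18}.

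This paper settles the problem for the matrix analogue of $\ell_\infty^n$, the $n\times n$ matrices with the operator norm. For this space (\ref{Eq.Gordon}) gives $c\eps^2n$. Milman's argument, fed with the tail bounds of Ledoux and Rider \cite{LR10}, gives the better lower bound $cn\eps^{3/2}/\log(1/\eps)$. From above, the general theory gives only $Cn$ \cite{MS97}. To our knowledge it was not known whether the exponent $3/2$ is correct, or whether the logarithm is once more an artifact of the net. We prove that both the exponent and the logarithm are correct, and we find the constant.

The question concerns the supremum, over a high-dimensional sphere, of a random field with Tracy--Widom marginals. We also solve this supremum problem, up to universal constants, for every subset of the sphere and every shape of matrix.

\subsection{Main results}\label{Section1.2}

We write $\|A\|$ for the operator norm of a matrix and $|A|$ for its Hilbert--Schmidt norm. If $A$ is Hermitian, $\lambda_1(A)$ is its largest eigenvalue. The letters $c,C$ stand for positive universal constants, not necessarily the same at each occurrence.

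\begin{definition}\label{Def.Dvoretzky}
Let $\mathbb X_n$ be either the space of real $n\times n$ matrices or the space of complex Hermitian $n\times n$ matrices. With the norm $|\cdot|$, each is a real Euclidean space of dimension $n^2$. For a nonzero subspace $E\subseteq \mathbb X_n$, put
$$
D(E)=\frac{\max\{\|A\|:A\in E,\ |A|=1\}}{\min\{\|A\|:A\in E,\ |A|=1\}},
$$
and call $E$ {\em $(1+\eps)$-spherical} if $D(E)\le1+\eps$. Let $k_n(\eps)$ be the largest $k\le n^2$ such that a uniformly random $k$-dimensional subspace is $(1+\eps)$-spherical with probability at least $1/2$.
\end{definition}

\begin{theorem}\label{Thm.Dvoretzky}
Put $\kappa=\kappa(n,\eps)=n\eps^{3/2}/\log(1/\eps)$ and $\gamma_*=32\sqrt2/3$. The following hold for both choices of $\mathbb X_n$.
\begin{enumerate}
\item[(a)] For all $n\ge2$ and $0<\eps\le1/2$, we have $c(1+\kappa)\le k_n(\eps)\le C(1+\kappa)$.
\item[(b)] Suppose that $\eps\to0$, $\kappa\to\infty$ and $k/\kappa\to\gamma\in(0,\infty)$. If $E$ is a uniformly random $k$-dimensional subspace, then
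$$
\frac{D(E)-1}{\eps}\longrightarrow\Bigl(\frac{\gamma}{\gamma_*}\Bigr)^{2/3}\quad\text{in probability}.
$$
In particular, $k_n(\eps)/\kappa\to\gamma_*$.
\end{enumerate}
\end{theorem}

Behind this theorem are two results about the following random fields.

\begin{definition}\label{Def.Models}
Fix $k\ge2$ and let $S^{k-1}$ be the unit sphere of $\R^k$.

In the {\em real model}, $m\ge n\ge2$ and $G_1,\dots,G_k$ are independent $m\times n$ matrices with i.i.d.\ standard real Gaussian entries. For $t\in\R^k$ we set
$$G_t=\textstyle\sum_it_iG_i,\qquad \Lambda_t=\|G_t\|,\qquad \edge=\sqrt m+\sqrt n.$$
In the {\em Hermitian model}, $n\ge1$ and $H_1,\dots,H_k$ are independent $n\times n$ GUE matrices, with density proportional to $e^{-\Tr H^2/2}$. We set
$$H_t=\textstyle\sum_it_iH_i,\qquad \Lambda_t=\lambda_1(H_t),\qquad \edge=2\sqrt n.$$
The Hermitian model and the real model with $m=n$ are called the {\em square models}.
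\end{definition}

\begin{theorem}\label{Thm.Sphere}
Let $n\to\infty$ with $2\le k=o(n)$, and put $\Delta=n^{-1/6}\bigl((k-1)\log(n/k)\bigr)^{2/3}$. In both square models,
$$
\frac{\max_{t\in S^{k-1}}\Lambda_t-2\sqrt n}{\Delta}\longrightarrow\frac14,\qquad
\frac{\min_{t\in S^{k-1}}\Lambda_t-2\sqrt n}{\Delta}\longrightarrow0\qquad\text{in probability}.
$$
\end{theorem}

For a general index set the answer involves the {\em Gaussian width} $w(T)=\E\sup_{t\in T}\langle g,t\rangle$, where $g$ is a standard Gaussian vector in $\R^k$.

\begin{definition}\label{Def.Gamma}
For nonempty $T\subseteq S^{k-1}$, define
$$
\Ex(T)=\E\Bigl(\sup_{t\in T}\Lambda_t-\edge\Bigr)_+,\qquad
\Gamma_n(T)=\inf\Bigl\{n^{-1/6}(1+\log M)^{2/3}+\max_{1\le i\le M}w(T_i)\Bigr\},
$$
where the infimum runs over all $M\ge1$ and all covers $T=T_1\cup\dots\cup T_M$ by nonempty sets.
\end{definition}

\begin{theorem}\label{Thm.General}
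In both the real and the Hermitian model, every nonempty $T\subseteq S^{k-1}$ satisfies
$$c\,\Gamma_n(T)\le\Ex(T)\le C\,\Gamma_n(T).$$
\end{theorem}

\begin{remark}
The Chevet--Gordon inequality \cite{Che78,Gor85} gives $\E\sup_T\Lambda_t\le\edge+w(T)$, which corresponds to the cover with $M=1$. Theorem~\ref{Thm.General} says that this inequality, followed by one union bound over Tracy--Widom tails, always gives the right order if the cover is chosen well. For instance, $\Ex(T)=O(n^{-1/6})$ if and only if $T$ is a union of $O(1)$ sets of width $O(n^{-1/6})$.
\end{remark}

When $T=S^{k-1}$, the supremum in the real model is the injective norm $\|\mathcal G\|_{\mathrm{inj}}$ of a $k\times m\times n$ tensor $\mathcal G$ with i.i.d.\ standard Gaussian entries. The next statement identifies what should replace $\sqrt k$ in the classical bound $\E\|\mathcal G\|_{\mathrm{inj}}\le\sqrt m+\sqrt n+\sqrt k$.

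\begin{corollary}\label{Cor.Tensor}
For all $2\le k\le n\le m$,
$$
c\,n^{-1/6}\Bigl(k\log\frac{en}{k}\Bigr)^{2/3}\le\E\bigl(\|\mathcal G\|_{\mathrm{inj}}-\sqrt m-\sqrt n\bigr)_+\le C\,n^{-1/6}\Bigl(k\log\frac{en}{k}\Bigr)^{2/3}.
$$
\end{corollary}

\subsection{Proof ideas and paper outline}\label{Section1.3}

A field indexed by a subset of a sphere has no useful Markov or Gibbs property, and we know of no determinantal formula for its spectra at three generic indices. Any {\em two} matrices $H_s,H_t$, however, form a two-matrix model of Eynard--Mehta type \cite{EM98}.

Dimitrov, Sarieddine, Yang and Zhou \cite{DSYZ26}, extending an argument of Johansson \cite{Joh03}, showed that such two-time structure can replace Gibbs resampling in the uniform control of a line ensemble. Their method has two parts. Contraction identities express the joint moments of linear statistics at two times through a few explicit kernels \cite[Section~2.3]{DSYZ26}. A block argument then balances the oscillation inside each block against one-time tail bounds \cite[Section~2.4]{DSYZ26}. We borrow the idea of looking at no more than two times at once, for which the indices need not lie on a line.

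For the upper bounds we run a similar block argument, based on generic chaining. The increment bound that this requires comes most quickly from the Maurey--Pisier rotation \cite{Pis86}. Schechtman \cite{Sch89} applied chaining to Dvoretzky's theorem with the whole sphere as a single block.

The lower bounds are the main new content. We show that the two-time data also force each cost in the block argument to be paid.
\begin{itemize}
\item {\em The number of blocks.} We apply a two-time moment identity to the number of eigenvalues above $2\sqrt n+xn^{-1/6}$. These counts decorrelate at distance $x^{1/4}n^{-1/6}$. The error is small compared with the {\em square} of their mean, uniformly for $1\le x\le cn^{2/3}$. This precision is what allows exponentially many indices.
\item {\em The width of a block.} Inside a ball of that radius, a Schur complement isolates a scalar Gaussian process that is independent of everything else. Its supremum pushes the top eigenvalue up.
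\end{itemize}
Two applications of Slepian's lemma then transfer the lower bounds from the Hermitian model to the real one. One of them preserves the leading constant.

Section~\ref{Section2} contains the comparisons, the one-time tails and the block estimate. Section~\ref{Section3} contains the determinantal analysis, and Section~\ref{Section4} the Schur complement argument. Theorem~\ref{Thm.General} and Corollary~\ref{Cor.Tensor} are proved in Section~\ref{Section5}, and Theorems~\ref{Thm.Sphere} and~\ref{Thm.Dvoretzky} in Section~\ref{Section6}.

\subsection{Related works and future directions}\label{Section1.4}

The closest earlier result is due to Bao and Cipolloni \cite{BC25}. Their expansion of the numerical radii of a complex i.i.d.\ matrix contains the case $k=2$ of Theorem~\ref{Thm.Sphere} for the Hermitian model. In that case it gives more, namely non-Gaussian entries and the order of the minimum. They too combine two-point decorrelation with a second moment argument, at levels $x$ of order $(\log n)^{2/3}$ and distances at least $n^{-1/6+c}$. The same pattern appears for the GUE minor process in the work of Paquette and Zeitouni \cite{PZ17}, and the growth of the extrema of the Airy processes is determined in \cite{BB24}. In all of these works the index set is one-dimensional.

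For Gaussian tensors with comparable dimensions, the first-order behavior of the injective norm has been studied by spin glass, Kac--Rice and moment methods \cite{Sub23,DM24,BS25,DM26}. Bounds that are sharp up to constant factors are known for inhomogeneous entries \cite{DW26}. An error of size $o(\sqrt n)$ already hides the term studied here when $k=o(n)$. Our Lemma~\ref{Lem.Comparison} is in the spirit of the comparison between multi-species and single-species spin glasses in \cite{BS25}.

We have not determined the leading constant for rectangular matrices or for complex-linear subspaces. It would also be interesting to find $k_n(\eps)$ for the Schatten $p$-norms uniformly in $p$, where fluctuations of the bulk compete with a single outlier.

\subsection{Use of AI}
This paper was written by Claude, an AI model developed by Anthropic. It has not been refereed.

\section{Gaussian matrix fields}\label{Section2}

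Section~\ref{Section2.1} lists the results that we use without proof. In Section~\ref{Section2.2} we compare the two models, in Section~\ref{Section2.3} we collect one-time estimates, and in Section~\ref{Section2.4} we bound the oscillation of $\Lambda$ on the blocks of a cover.

\subsection{Quoted results}\label{Section2.1}

The first three facts can be found in \cite[Chapters~7 and~8]{Ver18}. The third combines generic chaining with Talagrand's majorizing measure theorem \cite{Tal87}. All processes below have continuous paths and are indexed by bounded subsets of Euclidean spaces.

\begin{enumerate}
\item[(G1)] Let $X,Y$ be centered Gaussian processes. If $\E X_i^2=\E Y_i^2$ and $\E X_iX_j\le\E Y_iY_j$ for all $i,j$, then $\sup X$ stochastically dominates $\sup Y$ (Slepian). If $\E(X_i-X_j)^2\ge\E(Y_i-Y_j)^2$ for all $i,j$, then $\E\sup X\ge\E\sup Y$ (Sudakov--Fernique).
\item[(G2)] For $r>0$, a bounded set $B$ is a union of at most $\exp(Cw(B)^2/r^2)$ sets of diameter at most $r$ (Sudakov).
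\item[(G3)] If $\E e^{z(X_s-X_t)}\le e^{2z^2|s-t|^2}$ for all $z\in\R$ and $s,t\in B$, then for $u\ge0$
$$\P\Bigl(\sup_{s,t\in B}|X_s-X_t|>C\bigl(w(B)+\sqrt u\,\diam B\bigr)\Bigr)\le2e^{-u}.$$
\end{enumerate}

The remaining facts concern a single matrix. We write $\Lambda$ for $\Lambda_t$ with $|t|=1$.

\begin{enumerate}
\item[(R1)] In the real model, $\P(\Lambda\ge\edge+xn^{-1/6})\le Ce^{-cx^{3/2}}$ for $x\ge0$. In the square models, $\P(\Lambda\le2\sqrt n-xn^{-1/6})\le Ce^{-cx^3}$ for $0\le x\le2n^{2/3}$. These are \cite[Theorems~1 and~2]{LR10} in our units. For $x\ge n^{2/3}/2$, the first bound follows instead from $\E\Lambda\le\edge$ and Gaussian concentration.
\item[(R2)] For a GUE matrix, the expected number of eigenvalues below $y\sqrt n$ differs from $n\,\sigma_{\mathrm{sc}}((-\infty,y])$ by at most $C$, uniformly in $y$ and $n$. Here $\sigma_{\mathrm{sc}}$ is the semicircle law on $[-2,2]$. See \cite{GT05}.
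\item[(R3)] Merge the squared singular values of two independent real Gaussian matrices of sizes $n\times n$ and $(n+1)\times(n+1)$. The second, fourth, \dots, $2n$-th largest of these $2n+1$ numbers have joint density proportional to $\prod_{i<j}(\nu_i-\nu_j)^2\prod_ie^{-\nu_i}$ on $\nu_1>\dots>\nu_n>0$. See \cite{FR01}.
\item[(R4)] In the Hermitian model, $n^{1/6}(\Lambda-2\sqrt n)$ converges weakly to the Tracy--Widom law, whose support is unbounded above. See \cite[Chapter~3]{AGZ10}.
\end{enumerate}

\subsection{Comparison of the two models}\label{Section2.2}

For $t\in S^{k-1}$, put $\tilde t=2^{-1/2}(1,t\otimes t)\in S^{k^2}$. Then
\begin{equation}\label{Eq.Tilde}
\langle\tilde s,\tilde t\rangle=\tfrac12\bigl(1+\langle s,t\rangle^2\bigr)\ge|\langle s,t\rangle|,\qquad|\tilde s-\tilde t|^2=1-\langle s,t\rangle^2.
\end{equation}

\begin{lemma}\label{Lem.Comparison}
Let $T\subseteq S^{k-1}$ be nonempty.
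\begin{enumerate}
\item[(a)] Suppose that $m=n$ and $\langle s,t\rangle\ge0$ for all $s,t\in T$. Then $\sup_T\|G_t\|$ stochastically dominates $\sup_T\lambda_1(H_t)$, where $H_t$ has size $n$.
\item[(b)] Let $H,H'$ be independent Hermitian models on $S^{k^2}$ of sizes $n'=\lfloor n/2\rfloor$ and $m'=\lfloor m/2\rfloor$. Then $\sup_T\|G_t\|$ stochastically dominates $2^{-1/2}\sup_T\bigl(\lambda_1(H_{\tilde t})+\lambda_1(H'_{\tilde t})\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Hermitian model, $\E[(u^*H_su)(v^*H_tv)]=\langle s,t\rangle|u^*v|^2$ for all complex vectors $u,v$.

(a) Let $\mathcal V$ be the set of $v\in\C^n$ with $|\re v|=|\im v|=2^{-1/2}$. We have $|\re v|^2-|\im v|^2=\re\sum_jv_j^2$, so every unit vector can be brought into $\mathcal V$ by a phase. Hence $\lambda_1(H_t)=\max_{v\in\mathcal V}v^*H_tv$.

On $T\times\mathcal V$ consider $X_{t,v}=2(\re v)^{\mathsf T}G_t(\im v)$. This process has variance one and is at most $\|G_t\|$. With $\alpha=\langle\re u,\re v\rangle$ and $\beta=\langle\im u,\im v\rangle$,
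$$
\E X_{s,u}X_{t,v}=4\alpha\beta\langle s,t\rangle\le(\alpha+\beta)^2\langle s,t\rangle=(\re u^*v)^2\langle s,t\rangle\le|u^*v|^2\langle s,t\rangle .
$$
The claim follows from (G1).

(b) Identify $\C^{m'}$ and $\C^{n'}$ with subspaces of $\R^m$ and $\R^n$, so that the real inner product is the real part of the complex one. For unit vectors $u\in\C^{m'}$ and $v\in\C^{n'}$, put
$$X_{t,u,v}=\langle u,G_tv\rangle_{\R^m},\qquad Y_{t,u,v}=2^{-1/2}\bigl(u^*H'_{\tilde t}u+v^*H_{\tilde t}v\bigr).$$
Both processes have variance one. By (\ref{Eq.Tilde}),
$$
\E X_{s,u,v}X_{t,u',v'}\le|\langle s,t\rangle|\,|u^*u'|\,|v^*v'|\le\langle\tilde s,\tilde t\rangle\frac{|u^*u'|^2+|v^*v'|^2}2=\E Y_{s,u,v}Y_{t,u',v'} ,
$$
and (G1) applies again.
\end{proof}

\subsection{One-time estimates}\label{Section2.3}

The estimates in the next lemma are of a well-known type. We include a proof because the constant in (a) is needed uniformly in $x$ and $n$.

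\begin{lemma}\label{Lem.OneTime}
The following bounds hold.
\begin{enumerate}
\item[(a)] In the square models, $\P(\Lambda>2\sqrt n+xn^{-1/6})\le C\exp(-\frac43x^{3/2})$ for all $x\ge0$.
\item[(b)] In the Hermitian model, $\E|\Lambda-2\sqrt n|\le Cn^{-1/6}$.
\item[(c)] In both models, $\E(\Lambda-\edge)_+\ge cn^{-1/6}$. Thus $\Ex(T)\ge cn^{-1/6}$ for every nonempty $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $x\ge1$ and $n\ge2$. By Lemma~\ref{Lem.Comparison}(a) with a one-point set, it is enough to treat the real model. Put $y=(2\sqrt n+xn^{-1/6})^2$. The larger matrix in (R3) has stochastically larger norm, so
$$\P(\Lambda^2>y)^2\le\P(\nu_1>y).$$

The points $\nu_i$ have one-point density $\sum_{l<n}L_l(\xi)^2e^{-\xi}$, where $L_l$ are the Laguerre polynomials. Define $\tau>0$ by $y=4n\cosh^2\tau$, and let $\rho=e^{-4\tau}$. The Hille--Hardy formula \cite[Section~5.1]{Sze75} and the bound $I_0(z)\le z^{-1/2}e^z$ give
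$$
\sum_{l\ge0}\rho^lL_l(\xi)^2e^{-\xi}=\frac{e^{-\xi(1+\rho)/(1-\rho)}}{1-\rho}\,I_0\Bigl(\frac{2\xi\sqrt\rho}{1-\rho}\Bigr)\le\frac{e^{-\xi\tanh\tau}}{(2\xi\sqrt\rho\,(1-\rho))^{1/2}} .
$$
Multiply by $\rho^{-n}$ and integrate over $\xi>y$. Since $y\sqrt\rho\ge n$, we get
$$
\P(\nu_1>y)\le\frac{\exp\bigl(-4n(\sinh\tau\cosh\tau-\tau)\bigr)}{(2n(1-\rho))^{1/2}\tanh\tau}.
$$
As $x\ge1$, we have $\tau\ge cn^{-1/3}$, so the denominator is at least $c$. Finally, $\cosh\tau-1=xn^{-2/3}/2$, and therefore
$$
4n(\sinh\tau\cosh\tau-\tau)=8n\int_0^{xn^{-2/3}/2}\sqrt{2u+u^2}\,du\ge\tfrac83x^{3/2}.
$$

(b) Integrate (a) and the lower tail in (R1). The negative part of $\Lambda$ has mean at most $n^{-1/2}$, because $\Lambda\ge n^{-1}\Tr H$.

(c) By (R4), for each fixed $x$ the probability that a GUE matrix of size $n$ has an eigenvalue above $2\sqrt n+xn^{-1/6}$ is bounded away from zero, uniformly in $n\ge1$. This settles the Hermitian model.

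For the real model use Lemma~\ref{Lem.Comparison}(b) with a one-point set, and note that
\begin{equation}\label{Eq.Floor}
2^{-1/2}\bigl(2\sqrt{n'}+2\sqrt{m'}\bigr)\ge\sqrt{n-1}+\sqrt{m-1}\ge\edge-2n^{-1/2}.
\end{equation}
By (b), $\lambda_1(H')\ge2\sqrt{m'}-Cn^{-1/6}$ with probability at least $1/2$. Now apply the preceding paragraph to the independent matrix $H$, with $x$ a large constant.
\end{proof}

\subsection{A block estimate}\label{Section2.4}

\begin{lemma}\label{Lem.Block}
Let $T_1,\dots,T_M\subseteq S^{k-1}$ have diameter at most $r$ and width at most $W$, and choose $t_i\in T_i$. In both models, for every $u\ge0$, with probability at least $1-2e^{-u}$,
$$\max_{i\le M}\sup_{t\in T_i}|\Lambda_t-\Lambda_{t_i}|\le C\bigl(W+r\sqrt{\log M+u}\bigr).$$
\end{lemma}

\begin{proof}
Write $\Lambda_t=\Phi(A_t)$, where $A_t$ is $G_t$ or $H_t$. The function $\Phi$ is $1$-Lipschitz for $|\cdot|$. Join $s,t\in S^{k-1}$ by a unit-speed great circle arc $\gamma$ of length $\theta\le\frac\pi2|s-t|$. By Rademacher's and Fubini's theorems, almost surely
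$$
\Lambda_t-\Lambda_s=\int_0^\theta\bigl\langle\nabla\Phi(A_{\gamma(\varphi)}),A_{\gamma'(\varphi)}\bigr\rangle\,d\varphi .
$$
The vectors $\gamma(\varphi)$ and $\gamma'(\varphi)$ are orthonormal, so the two matrices in the integrand are independent standard Gaussian. Given the first, the integrand is a centered Gaussian variable of variance at most one. Jensen's inequality yields $\E e^{z(\Lambda_t-\Lambda_s)}\le e^{z^2\theta^2/2}\le e^{2z^2|s-t|^2}$. Apply (G3) to each $T_i$ with $\log M+u$ in place of $u$, and take a union bound.
\end{proof}

\section{Determinantal structure of a pair}\label{Section3}

This section concerns the Hermitian model. Its goal is Proposition~\ref{Prop.Separated}, according to which a large separated set of indices produces a high eigenvalue. We derive the two-time moment identity in Section~\ref{Section3.1}, estimate its terms in Section~\ref{Section3.2}, and combine the two in Section~\ref{Section3.3}.

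\subsection{The two-time moment identity}\label{Section3.1}

Let $\psi_l(\xi)=(2\pi)^{-1/4}(l!)^{-1/2}\mathrm{He}_l(\xi)e^{-\xi^2/4}$, $l\ge0$, be the Hermite functions, an orthonormal basis of $L^2(\R)$. We need the following classical facts \cite{AGZ10,Sze75}. The function $\psi_l$ is positive on $[2\sqrt l,\infty)$, and $n^{1/12}\psi_n(2\sqrt n)\to\mathrm{Ai}(0)>0$. Moreover,
\begin{equation}\label{Eq.Ladder}
\psi_l''=\Bigl(\frac{\xi^2}4-l-\frac12\Bigr)\psi_l,\qquad\sqrt{l+1}\,\psi_{l+1}=\frac\xi2\psi_l-\psi_l',\qquad\sqrt{l+1}\,\psi_l=\frac\xi2\psi_{l+1}+\psi_{l+1}'.
\end{equation}
For $|\rho|<1$, Mehler's formula reads
\begin{equation}\label{Eq.Mehler}
\phi_\rho(\xi,\zeta):=\sum_{l\ge0}\rho^l\psi_l(\xi)\psi_l(\zeta)=\frac1{\sqrt{2\pi(1-\rho^2)}}\exp\Bigl(-\frac{(1+\rho^2)(\xi^2+\zeta^2)-4\rho\xi\zeta}{4(1-\rho^2)}\Bigr).
\end{equation}
For a bounded measurable $f:\R\to\R$, write $f_{jl}=\int f\psi_j\psi_l$.

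\begin{lemma}\label{Lem.Identity}
Let $s,t\in S^{k-1}$ and $\rho=\langle s,t\rangle$, with $0<|\rho|<1$. For bounded measurable $g_1,g_2:\R\to\R$, define the $n\times n$ matrices
$$
(Q_i)_{jl}=\rho^{-l}\iint\psi_j(\xi)\,\phi_\rho(\xi,\zeta)\bigl(g_1(\xi)+g_2(\zeta)\bigr)^i\,\psi_l(\zeta)\,d\xi\,d\zeta,\qquad0\le j,l<n .
$$
Then $Y=\Tr g_1(H_s)+\Tr g_2(H_t)$ satisfies
\begin{equation}\label{Eq.Generating}
\E e^{zY}=\det\Bigl(I+\sum_{i\ge1}\frac{z^i}{i!}Q_i\Bigr),\qquad z\in\R.
\end{equation}
Consequently, for bounded measurable $f$ and $|\rho|<1$, we have $\E\Tr f(H_t)=\sum_{j<n}f_{jj}$ and
\begin{equation}\label{Eq.Cov}
\Cov\bigl(\Tr f(H_s),\Tr f(H_t)\bigr)=\sum_{j<n\le l}\rho^{l-j}f_{jl}^2,\qquad\Var\bigl(\Tr f(H_t)\bigr)\le\E\Tr f(H_t)^2 .
\end{equation}
\end{lemma}

\begin{remark}
The matrices $Q_i$ represent the kernels $Q_i^{g_1,g_2}$ of \cite[Section~2.3]{DSYZ26}, and the coefficient of $z^4$ in (\ref{Eq.Generating}) is their fourth moment identity for this pair. They take $g_2=-g_1$ and nearby times, to show that two configurations are close. We use the coefficient of $z^2$ at distant indices, to show that two configurations are nearly independent. Formula (\ref{Eq.Cov}) can also be read off from the kernel in \cite{EM98}.
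\end{remark}

\begin{proof}
The pair $(H_s,H_t)$ has density proportional to $\exp\bigl(-\frac{\Tr A^2+\Tr B^2-2\rho\Tr AB}{2(1-\rho^2)}\bigr)$ at $(A,B)$. By the Harish-Chandra--Itzykson--Zuber formula and (\ref{Eq.Mehler}), the two spectra have joint density proportional to
$$\det[\psi_{j-1}(\xi_i)]\,\det[\phi_\rho(\xi_i,\zeta_j)]\,\det[\psi_{j-1}(\zeta_i)],$$
where the determinants have size $n$; see \cite{EM98}. Two applications of Andr\'eief's identity show that $\E e^{zY}$ is a constant multiple of
$$\det\Bigl[\iint\psi_j(\xi)\phi_\rho(\xi,\zeta)e^{z(g_1(\xi)+g_2(\zeta))}\psi_l(\zeta)\,d\xi\,d\zeta\Bigr]_{j,l=0}^{n-1}.$$
By the contraction identity $\int\phi_\rho(\xi,\zeta)\psi_l(\zeta)\,d\zeta=\rho^l\psi_l(\xi)$, this matrix equals $\mathrm{diag}(\rho^l)$ at $z=0$. That fixes the constant and proves (\ref{Eq.Generating}).

Expanding the logarithm of (\ref{Eq.Generating}) gives $\E Y=\Tr Q_1$ and $\Var Y=\Tr Q_2-\Tr Q_1^2$. Take $g_1=\alpha f$ and $g_2=\beta f$. The contraction identity gives $(Q_1)_{jl}=(\alpha+\beta\rho^{j-l})f_{jl}$, and so
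\begin{align*}
\Tr Q_1^2&=(\alpha^2+\beta^2)\sum_{j,l<n}f_{jl}^2+2\alpha\beta\sum_{j,l<n}\rho^{l-j}f_{jl}^2,\\
\Tr Q_2&=(\alpha^2+\beta^2)\sum_{j<n}(f^2)_{jj}+2\alpha\beta\sum_{j<n}\sum_{l\ge0}\rho^{l-j}f_{jl}^2 .
\end{align*}
The coefficients of $\alpha\beta$ and $\beta^2$ in the difference give (\ref{Eq.Cov}). If $\rho=0$, the two matrices are independent and the covariance formula is trivial.
\end{proof}

\subsection{Analytic estimates}\label{Section3.2}

From now on, for $x\ge1$ we write
\begin{equation}\label{Eq.Level}
\delta=x^{1/2}n^{-1/3},\qquad a=2\sqrt n+xn^{-1/6}=\sqrt n\,(2+\delta^2),\qquad\text{so that }n\delta^3=x^{3/2}\ge1 .
\end{equation}
We also put
$$q_l=\int_a^\infty\psi_l(\xi)^2\,d\xi,\qquad p=\sum_{l<n}q_l .$$
Thus $p$ is the expected number of eigenvalues of $H_t$ above $a$.

\begin{lemma}\label{Lem.Hermite}
Suppose that $x\ge1$ and $\delta\le1/10$. Then
\begin{enumerate}
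\item[(a)] $q_{l+1}\le e^{13\delta}q_l$ whenever $|l-n|\le n\delta^2$, and $q_n\le C\delta p$;
\item[(b)] $p\ge c\exp\bigl(-\frac43(1+\delta^2)x^{3/2}-7x\bigr)$, and in particular $p\ge ce^{-9x^{3/2}}$;
\item[(c)] $\sum_{l\ge0}e^{-(l-n)n^{-1/3}}q_l\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything except (c) rests on a bound for the logarithmic derivative of $\psi_l$, which we prove first.

\medskip
\noindent{\bf Step 1.} Put $h=n^{-1/6}$, and let $\omega_l=-\psi_l'/\psi_l$ on $[2\sqrt l,\infty)$. We claim that
\begin{equation}\label{Eq.Riccati}
\omega_l(y)\le\sqrt{(y+h)^2/4-l}+1/h\qquad\text{for }y\ge2\sqrt l .
\end{equation}
Let $v$ denote the square root. By (\ref{Eq.Ladder}), $\omega_l'\ge\omega_l^2-v^2$ on $[y,y+h]$. Hence $\chi=\omega_l-v$ satisfies $\chi'\ge\chi^2$ wherever it is positive in this interval. If $\chi(y)>1/h$, then $\chi$ blows up before $y+h$. This is impossible because $\psi_l>0$ there.

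\medskip
\noindent{\bf Step 2.} We prove (a). Let $|l-n|\le n\delta^2$, so that $2\sqrt l\le a$. For $y\in[a,a+h]$ we have $y+h\le\sqrt n(2+3\delta^2)$, and hence $(y+h)^2/4-l\le9n\delta^2$. Also $1/h\le\sqrt n\,\delta$. By (\ref{Eq.Riccati}), $\omega_l\le4\sqrt n\,\delta$ on $[a,a+h]$, and therefore
\begin{equation}\label{Eq.qLower}
q_l\ge\psi_l(a)^2\int_0^he^{-8\sqrt n\delta u}\,du\ge\frac{\psi_l(a)^2}{9\sqrt n\,\delta}.
\end{equation}
The last two relations in (\ref{Eq.Ladder}) give $(\psi_l\psi_{l+1})'=\sqrt{l+1}\,(\psi_l^2-\psi_{l+1}^2)$. Integrating over $[a,\infty)$ and using (\ref{Eq.qLower}), we find
$$
q_{l+1}-q_l=\frac{\psi_l(a)\psi_{l+1}(a)}{\sqrt{l+1}}=\frac{(a/2+\omega_l(a))\,\psi_l(a)^2}{l+1}\le\frac{9(1+\delta^2/2+4\delta)}{1-\delta^2}\,\delta q_l\le13\delta q_l .
$$
This is the first claim. Since $1/\delta\le n\delta^2$, it implies $q_{n-j}\ge e^{-13}q_n$ for $1\le j\le1/\delta$. Summing over these $j$ gives $p\ge cq_n/\delta$.

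\medskip
\noindent{\bf Step 3.} We prove (b). For $y=2\sqrt n+un^{-1/6}$ with $0\le u\le x$, we have
$$(y+h)^2/4-n=(u+1)n^{1/3}\bigl(1+(u+1)n^{-2/3}/4\bigr)\le(u+1)n^{1/3}(1+\delta^2).$$
So (\ref{Eq.Riccati}) gives $\omega_n(y)\le n^{1/6}\bigl((1+\delta^2)\sqrt u+3\bigr)$. Integrate from $2\sqrt n$ to $a$ and use $\psi_n(2\sqrt n)\ge cn^{-1/12}$ to get
$$\psi_n(a)^2\ge cn^{-1/6}\exp\bigl(-\tfrac43(1+\delta^2)x^{3/2}-6x\bigr).$$
By (a) and (\ref{Eq.qLower}), $p\ge c\psi_n(a)^2/(\sqrt n\,\delta^2)=cn^{1/6}\psi_n(a)^2/x$. Since $1/x\ge e^{-x}$, this proves (b).

\medskip
\noindent{\bf Step 4.} We prove (c). Let $\tau_1=n^{-1/3}$ and $z^2=4n\tanh(\tau_1/2)$ with $z>0$, and let $\bar\Phi$ be the standard Gaussian tail. Integrate (\ref{Eq.Mehler}) with $\rho=e^{-\tau_1}$ along the diagonal. As $a\ge2\sqrt n$,
$$
\sum_{l\ge0}e^{-\tau_1(l-n)}q_l\le\frac{e^{n\tau_1}\bar\Phi(z)}{1-e^{-\tau_1}}\le\frac{Ce^{n\tau_1-z^2/2}}{\tau_1z}.
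$$
The right side is bounded, because $z^2/2\ge n\tau_1-n\tau_1^3/12=n\tau_1-1/12$ and $z\ge cn^{1/3}$.
\end{proof}

\subsection{Separated sets}\label{Section3.3}

\begin{proposition}\label{Prop.Separated}
There is a universal constant $C_0$ with the following property. Let $x\ge1$ and $26\delta\le\tau\le1$. If $t_1,\dots,t_M\in S^{k-1}$ satisfy $|\langle t_i,t_j\rangle|\le e^{-\tau}$ for $i\ne j$, then
$$
\P\Bigl(\max_{i\le M}\lambda_1(H_{t_i})\le a\Bigr)\le\frac1{Mp}+\frac{C_0\,\delta}\tau .
$$
\end{proposition}

\begin{proof}
Let $f$ be the indicator of $(a,\infty)$, and put $Z_i=\Tr f(H_{t_i})$. By Lemma~\ref{Lem.Identity}, $\E Z_i=p$ and $\Var Z_i\le p$. The Cauchy--Schwarz inequality gives $f_{jl}^2\le q_jq_l$. Hence for $i\ne i'$, by (\ref{Eq.Cov}),
$$|\Cov(Z_i,Z_{i'})|\le p\sum_{j\ge0}e^{-\tau j}q_{n+j}.$$
We split this sum at $j=n\delta^2$. Lemma~\ref{Lem.Hermite}(a) and $13\delta\le\tau/2$ give
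$$\sum_{0\le j\le n\delta^2}e^{-\tau j}q_{n+j}\le\frac{q_n}{1-e^{-\tau/2}}\le\frac{C\delta p}\tau .$$
For the other terms use $n^{-1/3}\le\delta$, then Lemma~\ref{Lem.Hermite}(c), and then Lemma~\ref{Lem.Hermite}(b):
$$
\sum_{j>n\delta^2}e^{-\tau j}q_{n+j}\le Ce^{-(\tau-\delta)n\delta^2}=Ce^{-(\tau/\delta-1)x^{3/2}}\le Cp\,e^{-(\tau/\delta-10)x^{3/2}}\le\frac{C\delta p}\tau .
$$
Thus $|\Cov(Z_i,Z_{i'})|\le C_0p^2\delta/\tau$. The sum $Z=\sum_iZ_i$ has mean $Mp$ and variance at most $Mp+C_0M^2p^2\delta/\tau$. The event in the statement is $\{Z=0\}$, and Chebyshev's inequality finishes the proof.
\end{proof}

\section{The width of a block}\label{Section4}

We remain in the Hermitian model and keep the notation (\ref{Eq.Level}). Here we show that if the top eigenvalue stays low on a small ball, then the ball has small Gaussian width.

\begin{proposition}\label{Prop.Local}
Let $n\ge2$, $x\ge1$ and $0<r\le1$. Suppose that $t_0\in B\subseteq S^{k-1}$ and $|t-t_0|\le r$ for all $t\in B$. If $\P(\sup_B\lambda_1(H_t)<a)\ge0.99$, then
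$$w(B)\le C\sqrt n\,(\delta^2+r^4).$$
\end{proposition}

\begin{proof}
The width of $B$ is the supremum of the widths of its finite subsets containing $t_0$, so we may assume that $B$ is finite. The argument has three steps.

\medskip
\noindent{\bf Step 1.} We isolate a scalar Gaussian process. For $t\in B$ put
$$\rho_t=\langle t,t_0\rangle\in[1-r^2/2,1],\qquad t^\perp=t-\rho_tt_0,\qquad\sigma_t^2=|t^\perp|^2=1-\rho_t^2\le r^2 .$$
Then $H_t=\rho_tH_{t_0}+H_{t^\perp}$. The family $(H_{t^\perp})_{t\in B}$ is independent of $H_{t_0}$, and its law is invariant under simultaneous unitary conjugation. Without changing the joint law of the spectra, we may therefore take $H_{t_0}$ diagonal, with its largest eigenvalue $\lambda$ in position $(1,1)$. Splitting off the first row and column, we write
$$
H_t=\begin{pmatrix}\rho_t\lambda+g_t&b_t^*\\ b_t&D_t\end{pmatrix}.
$$
The three families $(g_t)_t$, $(b_t)_t$ and $(\lambda,(D_t)_t)$ are independent. The process $g_t$ is centered Gaussian with covariance $\langle s^\perp,t^\perp\rangle$. For fixed $t$, the vector $b_t$ has the law of $\sigma_t\mathbf z$, where $\mathbf z\in\C^{n-1}$ has i.i.d.\ standard complex Gaussian entries.

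Let $F(y)=1/(a-\min\{y,2\sqrt n\})$. This function is positive and nondecreasing, and $F(y)\le1/(a-y)$ for $y<a$. If $\lambda_1(H_t)<a$, then $a-D_t$ is positive definite and its Schur complement in $a-H_t$ is positive. Hence
\begin{equation}\label{Eq.Schur}
g_t<a-\rho_t\lambda-b_t^*(a-D_t)^{-1}b_t\le R_t,\qquad\text{where }R_t=a-\rho_t\lambda-b_t^*F(D_t)b_t .
\end{equation}
The process $(R_t)$ is independent of $(g_t)$.

\medskip
\noindent{\bf Step 2.} We show that for each $t\in B$,
\begin{equation}\label{Eq.RBound}
\E(R_t)_+\le C_1\sqrt n\,(\delta^2+r^4),
\end{equation}
with a universal $C_1$. Since $2(1-\rho_t)=\sigma_t^2+(1-\rho_t)^2$, the variable $R_t$ has the law of
$$
(a-2\sqrt n)+\rho_t(2\sqrt n-\lambda)+\sqrt n\,(1-\rho_t)^2+\sigma_t^2\bigl(\sqrt n-\mathbf z^*F(D_t)\mathbf z\bigr).
$$
The first term equals $\sqrt n\,\delta^2$, which is at least $n^{-1/6}$. By Lemma~\ref{Lem.OneTime}(b), the second has absolute mean at most $Cn^{-1/6}$. The third is at most $\sqrt n\,r^4$. As $r^2\delta\le\delta^2+r^4$, it remains to prove
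\begin{equation}\label{Eq.Quadratic}
\E\bigl(\sqrt n-\mathbf z^*F(D_t)\mathbf z\bigr)_+\le C\sqrt n\,\delta .
\end{equation}

Note that $\sup F=1/(\sqrt n\,\delta^2)\le\sqrt n\,\delta$, by (\ref{Eq.Level}). The Stieltjes transform
$$\mathsf s(z)=\int\frac{\sigma_{\mathrm{sc}}(dy)}{z-y}=\frac{z-\sqrt{z^2-4}}2$$
satisfies $\mathsf s(2+\delta^2)\ge1-\delta$ and $|\mathsf s'(2+\delta^2)|\le1/\delta$. Apply (R2) to the monotone functions $F$ and $F^2$, integrating by parts. This gives
\begin{equation}\label{Eq.Means}
\E\Tr F(H_t)\ge\sqrt n-C\sqrt n\,\delta,\qquad\E\Tr F(H_t)^2\le\frac1\delta+\frac C{n\delta^4}\le Cn\delta^2 .
\end{equation}
Now write $\sqrt n-\mathbf z^*F(D_t)\mathbf z$ as the sum of the four differences
\begin{gather*}
\sqrt n-\E\Tr F(H_t),\qquad\E\Tr F(H_t)-\Tr F(H_t),\\
\Tr F(H_t)-\Tr F(D_t),\qquad\Tr F(D_t)-\mathbf z^*F(D_t)\mathbf z .
\end{gather*}
The first is at most $C\sqrt n\,\delta$ by (\ref{Eq.Means}). The second has second moment at most $Cn\delta^2$, by (\ref{Eq.Cov}) and (\ref{Eq.Means}). The third is at most $\sup F$, because the eigenvalues of $D_t$ interlace those of $H_t$. Given $D_t$, the fourth is centered with variance $\Tr F(D_t)^2$, and this is at most $\Tr F(H_t)^2$ by interlacing. Its second moment is therefore also at most $Cn\delta^2$. This proves (\ref{Eq.Quadratic}), and with it (\ref{Eq.RBound}).

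\medskip
\noindent{\bf Step 3.} Let $Y=\max_Bg_t$, and choose a maximizer $t_*$ as a function of $(g_t)$. By independence, (\ref{Eq.RBound}) holds with $t_*$ in place of $t$. The hypothesis, (\ref{Eq.Schur}) and Markov's inequality now give
\begin{equation}\label{Eq.YQuantile}
\P\bigl(Y\le100\,C_1\sqrt n\,(\delta^2+r^4)\bigr)\ge0.98 .
\end{equation}
Since $g_{t_0}=0$, we have $Y\ge0$ and $\E Y\ge\E(g_t)_+=\sigma_t/\sqrt{2\pi}$ for every $t$. The Gaussian Poincar\'e inequality gives $\Var Y\le\max_t\sigma_t^2\le2\pi(\E Y)^2$. By the Paley--Zygmund inequality,
$$\P(Y\ge\E Y/2)\ge\frac1{4(1+2\pi)}>0.03.$$
This event meets the one in (\ref{Eq.YQuantile}), so $\E Y\le200\,C_1\sqrt n\,(\delta^2+r^4)$.

Finally, the component of $t-t_0$ along $t_0$ has length at most $r^2/2$, so $w(B)\le\E Y+r^2$. Since $r^2\le n^{-1/2}+\sqrt n\,r^4\le\sqrt n\,(\delta^2+r^4)$, the proof is complete.
\end{proof}

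\section{Arbitrary index sets}\label{Section5}

The two bounds in Theorem~\ref{Thm.General} are proved in Sections~\ref{Section5.1} and~\ref{Section5.2}. In Section~\ref{Section5.3} we evaluate $\Gamma_n$ on the sphere.

\subsection{The upper bound in Theorem~\ref{Thm.General}}\label{Section5.1}

Fix a cover of $T$ by $M$ sets of width at most $W$, and put
$$x=(1+\log M)^{2/3}+n^{1/6}W\ge1,\qquad r=x^{1/4}n^{-1/6}.$$
We must show that $\Ex(T)\le Cxn^{-1/6}$. Since $W^2/r^2\le x^{3/2}$, we can use (G2) to refine the cover to $M'$ sets of diameter at most $r$ and width at most $W$, with $\log M'\le Cx^{3/2}$. Choose a point $t_i$ in each new set.

Let $u\ge0$. By (R1) or Lemma~\ref{Lem.OneTime}(a) and a union bound,
$$\max_i\Lambda_{t_i}\le\edge+Cn^{-1/6}(\log M'+u)^{2/3}$$
outside an event of probability $Ce^{-u}$. Together with Lemma~\ref{Lem.Block}, this shows that with probability at least $1-Ce^{-u}$,
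$$
\sup_T\Lambda_t-\edge\le C\Bigl(n^{-1/6}(x^{3/2}+u)^{2/3}+W+r(x^{3/2}+u)^{1/2}\Bigr)\le C(1+u)\,xn^{-1/6}.
$$
Integration in $u$ gives the claim.

\subsection{The lower bound in Theorem~\ref{Thm.General}}\label{Section5.2}

We first dispose of the case where $\Ex(T)$ is of order $\sqrt n$ or larger, and then treat the two models in turn.

\medskip
\noindent{\bf Step 1.} Suppose that $\Ex(T)\ge c\sqrt n$. We claim that $\Gamma_n(T)\le C\Ex(T)$. Using the cover with $M=1$, it suffices to show that $w(T)\le\Ex(T)+C\sqrt n$.

In the Hermitian model this follows from $w(T)=\E\sup_T(H_t)_{11}\le2\sqrt n+\Ex(T)$.

In the real model we prove the slightly weaker bound $w(T)\le C(\Ex(T)+\sqrt n)$, which serves equally well. Let $\tilde T=\{\tilde t:t\in T\}$, and let $\tilde\Ex$ denote $\Ex(\tilde T)$ in the Hermitian model of size $n'=\lfloor n/2\rfloor$. Take expectations in Lemma~\ref{Lem.Comparison}(b), and apply Jensen's inequality conditionally on $H$. By Lemma~\ref{Lem.OneTime}(b) and (\ref{Eq.Floor}),
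$$
\edge+\Ex(T)\ge2^{-1/2}\Bigl(\E\sup_T\lambda_1(H_{\tilde t})+\E\lambda_1(H')\Bigr)\ge\edge+2^{-1/2}\tilde\Ex-Cn^{-1/6},
$$
where $H'$ is a single GUE matrix of size $m'$. In view of Lemma~\ref{Lem.OneTime}(c), we conclude that for every nonempty $T$,
\begin{equation}\label{Eq.Transfer}
\tilde\Ex\le C\,\Ex(T).
\end{equation}
The Hermitian case gives $w(\tilde T)\le2\sqrt n+\tilde\Ex$.

It remains to compare $w(T)$ with $w(\tilde T)$. The variable $X_{\tilde t}=|\langle g,t\rangle|$ depends only on $\tilde t$. Given $s,t$, change the sign of $s$ if necessary so that $\langle s,t\rangle\ge0$. By (\ref{Eq.Tilde}), the angle $\theta$ between them satisfies $\theta\le\frac\pi2\sin\theta=\frac\pi2|\tilde s-\tilde t|$. The rotation argument in the proof of Lemma~\ref{Lem.Block}, applied to $1\times1$ matrices, shows that $X$ satisfies the hypothesis of (G3) on $\tilde T$. Therefore
$$w(T)\le\E\sup_{\tilde T}X\le C\bigl(1+w(\tilde T)\bigr)\le C\bigl(\Ex(T)+\sqrt n\bigr).$$

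\medskip
\noindent{\bf Step 2.} We prove the following dichotomy in the Hermitian model. Either $\Ex(T)\ge c\sqrt n$, or there are $t_1,\dots,t_M\in T$ and a cover $T=T_1\cup\dots\cup T_M$ with $|t-t_i|\le1/4$ on $T_i$, such that
\begin{equation}\label{Eq.GoodCover}
n^{-1/6}(1+\log M)^{2/3}+\max_iw(T_i)\le C\,\Ex(T).
\end{equation}
Together with Step~1, this gives the lower bound in the Hermitian model.

Put $x=\max\{1,100\,n^{1/6}\Ex(T)\}$ and use the notation (\ref{Eq.Level}). By Lemma~\ref{Lem.OneTime}(c) and Markov's inequality,
\begin{equation}\label{Eq.Markov}
\sqrt n\,\delta^2=xn^{-1/6}\le C\,\Ex(T),\qquad\P\Bigl(\sup_T\lambda_1(H_t)<a\Bigr)\ge0.99 .
\end{equation}
Let $\tau=\max\{26,4C_0\}\,\delta$ and $r=\sqrt{8\tau}$. If $r>1/4$, then $\delta\ge c$, and (\ref{Eq.Markov}) gives the first alternative. So assume $r\le1/4$. In particular $\tau\le1$ and $n\ge2$.

Let $\{t_1,\dots,t_M\}$ be a maximal subset of $T$ with mutual distances greater than $r$. The sets $T_i=\{t\in T:|t-t_i|\le r\}$ cover $T$. For each $i$ there is at most one $j$ with $|t_i+t_j|<r/2$. Hence we can select at least $M/2$ of the points so that any two of them satisfy $|t_i\pm t_j|\ge r/2$. For these points, $|\langle t_i,t_j\rangle|\le1-r^2/8\le e^{-\tau}$. Proposition~\ref{Prop.Separated} and (\ref{Eq.Markov}) give
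$$0.99\le\frac2{Mp}+\frac14 .$$
Thus $M\le3/p$, and $\log M\le Cx^{3/2}$ by Lemma~\ref{Lem.Hermite}(b). Since $r^4\le C\delta^2$, Proposition~\ref{Prop.Local} gives $w(T_i)\le C\sqrt n\,\delta^2$. These two bounds and (\ref{Eq.Markov}) prove (\ref{Eq.GoodCover}).

\medskip
\noindent{\bf Step 3.} We turn to the real model and apply Step~2 to $\tilde T$, with matrices of size $n'$. If the first alternative holds, then $\Ex(T)\ge c\sqrt n$ by (\ref{Eq.Transfer}), and Step~1 applies.

Otherwise $\tilde T$ has a cover by sets $\tilde T_i$, lying within distance $1/4$ of points $\tilde t_i$, that satisfies (\ref{Eq.GoodCover}) with $n'$ and $\tilde\Ex$. By (\ref{Eq.Tilde}), every $t\in T$ with $\tilde t\in\tilde T_i$ satisfies $\langle t,t_i\rangle^2\ge15/16$. Split these $t$ into two sets $T_i^\pm$ according to the sign of $\langle t,t_i\rangle$, and discard empty sets. Two points $s,t$ in the same part have $\langle s,t\rangle\ge0$, so
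$$|s-t|^2=2(1-\langle s,t\rangle)\le2(1-\langle s,t\rangle^2)=2|\tilde s-\tilde t|^2 .$$
By (G1), $w(T_i^\pm)\le\sqrt2\,w(\tilde T_i)$. The at most $2M$ sets $T_i^\pm$ cover $T$, so $\Gamma_n(T)\le C\tilde\Ex\le C\Ex(T)$ by (\ref{Eq.Transfer}). Theorem~\ref{Thm.General} is proved.

\subsection{Proof of Corollary~\ref{Cor.Tensor}}\label{Section5.3}

Put $L=\log(en/k)\ge1$. By Theorem~\ref{Thm.General}, we need to show that $\Gamma_n(S^{k-1})$ is comparable to $n^{-1/6}(kL)^{2/3}$.

For the upper bound, cover the sphere by at most $(3/r)^k$ balls of radius $r=(k/n)^{1/6}$. Then $\log M\le CkL$, and each ball has width at most $r\sqrt k=n^{-1/6}k^{2/3}$.

For the lower bound, consider a cover by $M$ sets with largest width $W$, which is positive. By (G2), it can be refined to at most $Me^k$ sets of diameter at most $CW/\sqrt k$. Their projections cover the unit ball of $\R^{k-1}$. Comparing volumes, we get
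$$\log M+k\ge(k-1)\log\frac{\sqrt k}{CW}.$$
Let $c_1>0$ be small. If $W\ge c_1n^{-1/6}(kL)^{2/3}$, there is nothing to prove. Otherwise
$$W/\sqrt k\le c_1(k/n)^{1/6}L^{2/3}\le Cc_1e^{-L/12}.$$
For a suitable universal $c_1$, this gives $\log M\ge(k-1)(2+L/12)-k\ge kL/24$, as required.

\section{The sphere and random subspaces}\label{Section6}

On the sphere, the logarithm of the number of blocks hardly changes when their radius is multiplied by a slowly growing factor. As a result, the upper and lower bounds of the previous sections meet at first order.

\subsection{Proof of Theorem~\ref{Thm.Sphere}}\label{Section6.1}

Put
$$A=\tfrac16(k-1)\log(n/k),\qquad x_*=(3A/4)^{2/3},$$
so that $x_*n^{-1/6}=\Delta/4$ and $\frac43x_*^{3/2}=A$. The assumption $2\le k=o(n)$ implies $A/k\to\infty$ and $A/n\to0$. Fix $\eta\in(0,1)$.

\medskip
\noindent{\bf Step 1.} We bound the maximum from above and locate the minimum. Let $r=(k/n)^{1/6}$, and let $t_1,\dots,t_M$ be a maximal $r$-separated subset of $S^{k-1}$. The balls of radius $r/2$ around these points have disjoint interiors and lie in the shell between the radii $1\pm r/2$. Hence $M\le2k(1+2/r)^{k-1}$, and
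$$\log M\le A+Ck=(1+o(1))A .$$
The balls of radius $r$ around the $t_i$ cover the sphere and have width at most $r\sqrt k$. Apply Lemma~\ref{Lem.Block} with $u=A$. With probability tending to one, every $\Lambda_t$ differs from some $\Lambda_{t_i}$ by at most
$$Cr\sqrt A=Cn^{-1/6}A^{2/3}(k/A)^{1/6}=o(\Delta).$$
By Lemma~\ref{Lem.OneTime}(a) and (R1),
\begin{align*}
\P\Bigl(\max_i\Lambda_{t_i}>2\sqrt n+(1+\eta)x_*n^{-1/6}\Bigr)&\le CMe^{-(1+\eta)^{3/2}A}\to0,\\
\P\Bigl(\min_i\Lambda_{t_i}<2\sqrt n-\eta x_*n^{-1/6}\Bigr)&\le CMe^{-c\eta^3A^2}\to0 .
\end{align*}
Also $\min_t\Lambda_t\le\Lambda_{t_1}\le2\sqrt n+\eta\Delta$ with probability tending to one. Only the lower bound on the maximum remains.

\medskip
\noindent{\bf Step 2.} Now let $r=(k/n)^{1/6}\log(n/k)$, which tends to zero. The ball of radius $2^{-1/2}$ in $\R^{k-1}$ contains an $r$-separated set of $M\ge(\sqrt2\,r)^{-(k-1)}$ points, so $\log M\ge(1-o(1))A$. Lift them to the sphere by $v\mapsto(\sqrt{1-|v|^2},v)$. The lifted points satisfy
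$$0\le\langle t_i,t_j\rangle\le1-r^2/2\le e^{-\tau}\quad(i\ne j),\qquad\text{where }\tau=r^2/2 .$$
Take $x=(1-\eta)x_*$ in (\ref{Eq.Level}). Then $x\to\infty$ and $\delta\le(A/n)^{1/3}$, and hence
$$\delta/\tau\le2\bigl(\log(n/k)\bigr)^{-5/3}\to0 .$$
By Lemma~\ref{Lem.Hermite}(b), $\log p\ge-(1+o(1))(1-\eta)^{3/2}A$, so $Mp\to\infty$. Proposition~\ref{Prop.Separated} now shows that
$$\P\Bigl(\max_i\lambda_1(H_{t_i})>2\sqrt n+(1-\eta)\Delta/4\Bigr)\to1 .$$
The inner products are nonnegative, so by Lemma~\ref{Lem.Comparison}(a) the same holds for $\max_i\|G_{t_i}\|$. Since $\eta$ was arbitrary, the theorem follows.

\subsection{Proof of Theorem~\ref{Thm.Dvoretzky}}\label{Section6.2}

We prove (b) first and deduce (a) from it.

\medskip
\noindent{\bf Step 1.} Let $A_t$ be $G_t$ (with $m=n$) or $H_t$, according to the choice of $\mathbb X_n$. Then $E=\{A_t:t\in\R^k\}$ is a uniformly random $k$-dimensional subspace. Under the hypotheses of (b), $k\to\infty$ and $k=o(n)$.

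The conclusion of Theorem~\ref{Thm.Sphere} holds for $\|A_t\|$ in both cases. In the Hermitian case this follows from $\|H_t\|=\max\{\Lambda_t,\Lambda_{-t}\}$, with Lemma~\ref{Lem.OneTime}(a) supplying the upper bound on the minimum. Hence
$$
\frac{\max_{|t|=1}\|A_t\|}{\min_{|t|=1}\|A_t\|}=1+\Bigl(\frac18+o_\P(1)\Bigr)\Bigl(\frac{k\log(n/k)}n\Bigr)^{2/3}.
$$
The extreme values of $|A_t|$ on the sphere are the extreme singular values of an $n^2\times k$ Gaussian matrix, and these are $n+O_\P(\sqrt k)$ \cite[Theorem~4.6.1]{Ver18}. Since $\sqrt k/n\le n^{-1/3}(k/n)^{2/3}$, the same expansion holds for $D(E)$.

If $k/\kappa\to\gamma$, then $\log(n/k)=(\frac32+o(1))\log(1/\eps)$, and so
$$\frac{D(E)-1}\eps\longrightarrow\frac18\Bigl(\frac{3\gamma}2\Bigr)^{2/3}=\Bigl(\frac\gamma{\gamma_*}\Bigr)^{2/3}\quad\text{in probability}.$$
The probability of being $(1+\eps)$-spherical therefore tends to one if $\gamma<\gamma_*$ and to zero if $\gamma>\gamma_*$. It is nonincreasing in $k$, because a random subspace of a random subspace is uniformly distributed. Thus $k_n(\eps)/\kappa\to\gamma_*$.

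\medskip
\noindent{\bf Step 2.} We record the classical bounds
\begin{equation}\label{Eq.Classical}
\max\{1,c\eps^2n\}\le k_n(\eps)\le Cn\qquad(0<\eps\le1/2).
\end{equation}
The lower bound is (\ref{Eq.Gordon}), since $b=1$ and $\E\|g\|\ge c\sqrt n$. For the upper bound, let $e_{11}$ be the matrix unit and $P_E$ the orthogonal projection onto $E$. The numerator of $D(E)$ is at least $|P_Ee_{11}|$, which exceeds $c\sqrt k/n$ with probability at least $0.9$. A uniformly random unit vector of $E$ is uniform on the sphere of $\mathbb X_n$, so the denominator is at most $C/\sqrt n$ with probability at least $0.9$. Hence $D(E)\ge c\sqrt{k/n}$ with probability at least $0.8$, which gives $k_n(1/2)\le Cn$.

\medskip
\noindent{\bf Step 3.} Suppose that (a) fails. Then $k_n(\eps)/(1+\kappa)$ tends to $0$ or $\infty$ along some sequence of pairs $(n,\eps)$. By (\ref{Eq.Classical}), necessarily $n\to\infty$ and $\eps\to0$. By (b), $\kappa$ is bounded along the sequence. Since $k_n(\eps)\ge1$, we must have $k_n(\eps)\to\infty$.

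The function $\kappa(n,\cdot)$ is continuous and increasing. So we can define $\eps'$ by $\kappa(n,\eps')=\min\{k_n(\eps),n\}^{1/2}$. Then $\eps'\to0$, $\kappa(n,\eps')\to\infty$, and eventually $\eps'\ge\eps$. As $\gamma_*<16$, part (b) gives
$$k_n(\eps)\le k_n(\eps')\le16\,k_n(\eps)^{1/2}$$
far enough along the sequence. This contradicts $k_n(\eps)\to\infty$ and proves (a).

\end{document}
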